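\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}
\title{Uniqueness, existence and loss of positive waves in a neutral KPP-Fisher equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hern\'andez and Trofimchuk determined the monotone fronts of a KPP-Fisher equation with delay $\tau$ and neutral coefficient $b\in(0,1)$. We study its waves without assuming monotonicity. We prove that each speed carries at most one wave, and that fronts exist at all linearly admissible speeds if $\tau\le(1-b)/3$. In contrast with the case $b=0$, no wave of any speed survives when the delay is large. We find the threshold delay asymptotically, uniformly in the speed, as $b\to0$ and (in the range $\tau\le 6(1-b)$) as $b\to1$. The second threshold is not the one predicted by linearization.
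\end{abstract}
\end{frontmatter}

\section{The neutral KPP-Fisher equation beyond monotone fronts}

In \cite{HeT}, E. Hern\'andez and S. Trofimchuk described all monotone traveling fronts of the equation
\begin{equation}\label{KFN}
\partial_t\big(u(t,x)-bu(t-\tau,x)\big)=\partial_{xx}\big(u(t,x)-bu(t-\tau,x)\big)+u(t,x)\big(1-u(t-\tau,x)\big).
\end{equation}
Their criterion extends the one obtained for $b=0$ in \cite{GT,KO}. For $b=0$, however, monotone fronts are only a small part of what is known. A semi-wavefront exists for every $\tau$ and every speed $c\ge2$ \cite{HT1} (see also \cite{DN}). It is unique \cite{ST}, and it is a wavefront if $\tau\le3/2$ \cite{HT2}. We know of no result on non-monotone waves of (\ref{KFN}) with $b>0$; the theory of neutral equations in \cite{LW} requires a quasi-monotone reaction. Here we determine which parts of the picture for $b=0$ persist.

Throughout, $b\in(0,1)$, $\tau>0$, $c>0$, and
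$$\delta=1-b,\qquad \e=c^{-2},\qquad (S\phi)(t)=\phi(t-\tau).$$
The function $u=\phi(t+x/c)$, with $\phi$ continuous, solves (\ref{KFN}) if $v=(1-bS)\phi$ is $C^2$-smooth and
\begin{equation}\label{PE}
\e v''-v'+g=0,\qquad g:=\phi\,(1-S\phi).
\end{equation}

\begin{definition}
A wave is a bounded solution $\phi\ge0$, $\phi\not\equiv0$, of (\ref{PE}) on $\R$ with $\phi(-\infty)=0$. A positive wave is a semi-wavefront if $\liminf_{t\to+\infty}\phi(t)>0$, and a wavefront if $\phi(+\infty)=1$.
\end{definition}

The characteristic functions at the equilibria $0$ and $1$ are
$$\chi_0(z)=\e z^2-z+\beta(z),\quad \chi_1(z)=\e z^2-z-e^{-z\tau}\beta(z),\quad\mbox{where }\ \beta(z)=\frac1{1-be^{-z\tau}}.$$
We recall the results of \cite{HeT}. The function $\chi_0$ has positive zeros exactly when $c\ge c_*(\tau)$, where $2<c_*(\tau)\le2\delta^{-1/2}$. A monotone wavefront exists if and only if $(\tau,c)$ lies in the set $\mathfrak D$ where, in addition, $\chi_1$ has negative zeros. This front is unique among monotone fronts. It was suggested in \cite{HeT} that uniqueness should extend to semi-wavefronts. This is true without any restriction on the parameters.

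\begin{thm}\label{T1}
If (\ref{KFN}) has a wave with speed $c$, then $c\ge c_*(\tau)$, and every other wave with this speed is its translate. In particular, for $(\tau,c)\in\mathfrak D$ every wave is a monotone wavefront.
\end{thm}

Existence is more delicate, because the neutral term can push a profile through zero.

\begin{thm}\label{T2}
Suppose that $\tau\le(1-b)/3$, or that $b\le1/2$ and $\tau\le(1-b)/2$. Then (\ref{KFN}) has a wavefront with speed $c$ if and only if $c\ge c_*(\tau)$.
\end{thm}

The criterion of \cite{HeT} covers all $c\ge c_*(\tau)$ only for $\tau\le\tau_m(b)$, where $\tau_m=\sigma^2e^{-\sigma}$, $b=(1-\sigma)e^{-\sigma}$, $\sigma\in(0,1)$. Since $\delta\ge2\sigma e^{-\sigma}$ and $\sigma\le\delta$, we have $\tau_m\le\delta^2/2$. Thus Theorem \ref{T2} yields non-monotone fronts for every $b\in(0,1)$.

By analogy with $b=0$, one would now expect a semi-wavefront for all $\tau$ and all $c\ge c_*(\tau)$. This is false for every $b>0$. For $c\ge2$, set
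$$\ell=\ln\ln\frac1b,\qquad \nu=\nu(\e)=\frac{2}{1+\sqrt{1-4\e}},\qquad \Theta_0=\frac1\nu\max\{\ell,\ 2\ell-2\ln c\}.$$

\begin{thm}\label{T3}
For each $\eta\in(0,1)$ there are $\tau_\eta,b_\eta>0$ with the following properties.

{\bf (A)} If $b\in(0,1)$ and $\tau\ge\max\{\tau_\eta,(2+\eta)\ell\}$, then (\ref{KFN}) has no wave for any $c>0$.

{\bf (B)} Let $b<b_\eta$ and $c\ge c_*(\tau)$. A semi-wavefront with speed $c$ exists if $\tau\le(1-\eta)\Theta_0$. No wave with speed $c$ exists if $\tau\ge(1+\eta)\Theta_0$.
\end{thm}

At the other end of the range of $b$, the threshold is
$$\Theta_1=2(1-b)+\frac{10}{7c^2}.$$

\begin{thm}\label{T4}
For each $\eta\in(0,1)$ there is $b_\eta'<1$ such that the following holds whenever $b>b'_\eta$, $\tau\le6(1-b)$ and $c\ge c_*(\tau)$. A wavefront with speed $c$ exists if $\tau\le(1-\eta)\Theta_1$. No wave with speed $c$ exists if $\tau\ge(1+\eta)\Theta_1$.
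\end{thm}

Let $\tau_-(b)$ be the infimum of the delays for which some $c\ge c_*(\tau)$ is not the speed of a semi-wavefront. Let $\tau_+(b)$ be the supremum of the delays for which some wave exists. As $b\to0$, we have $\inf_c\Theta_0\sim\ell$ and $\sup_c\Theta_0\sim2\ell$, whether $c$ ranges over $[2,\infty)$ or over $[3,\infty)$. Also $\inf_c\Theta_1=2\delta$. The theorems therefore give

\begin{corollary}
For all $b\in(0,1)$, $(1-b)/3\le\tau_-(b)\le\tau_+(b)<\infty$. Moreover,
$$\tau_-(b)\sim\ln\ln\frac1b,\quad \tau_+(b)\sim2\ln\ln\frac1b\quad(b\to0),\qquad \tau_-(b)\sim2(1-b)\quad(b\to1).$$
\end{corollary}

For $b=0$, Hasik and Trofimchuk \cite{HT1,HT2} conjectured that a wavefront exists exactly when $c\ge2$ and $\chi_1$ has only one zero with positive real part. Theorem \ref{T4} disproves the neutral version of this Wright-type conjecture. Take
\begin{equation}\label{ex}
c=(1-b)^{-1/2},\qquad \tau=15(1-b)/4,\qquad b\ \mbox{close to}\ 1 .
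\end{equation}
Then $c>c_*(\tau)$ and $\chi_1$ has only one zero with $\Re z\ge0$ (Lemma \ref{Hopf}). But $\Theta_1=24(1-b)/7$, so there is no wave. We do not determine the exact existence domain for intermediate $b$, and the constants in Theorem \ref{T2} are not optimal.

Several ideas come from elsewhere. As in \cite{HeT}, uniqueness rests on the observation of Solar and Trofimchuk \cite{ST} that the difference of two waves is governed at $-\infty$ by the larger characteristic root and cannot return to zero. We strengthen it to an ordering of solutions, which also makes Wa\.zewski-type shooting possible. For monotone fronts with $b=0$, shooting was used in \cite{KO}. The proof of Theorem \ref{T2} uses frequency multipliers in the spirit of Popov's stability criterion. The first-order estimates behind Theorem \ref{T3} are related to the Riccati estimates of \cite{HT1}. Theorem \ref{T4} is a Melnikov-type result, and the ratio $5/7$ in its proof is the one familiar from the Bogdanov--Takens bifurcation.

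Sections 2--5 contain the proofs of Theorems \ref{T1}--\ref{T4}, in this order. Two facts about the linearized equations are proved in the Appendix.

\section{Proof of Theorem \ref{T1}}

\subsection{Factorization of the linear part}

Put $B=(1-bS)^{-1}=\sum_{j\ge0}b^jS^j$ and $L=\e\partial^2-\partial+B$. If a solution $\phi$ of (\ref{PE}) is bounded on a left half-line or on $\R$, then so are $v'$ and $v''$, by interpolation. Hence $\phi=Bv$ has two bounded continuous derivatives there, and
\begin{equation}\label{E}
\e\phi''-\phi'+Bg=0,\qquad L\phi=B(\phi S\phi),\qquad Lv=\phi S\phi .
\end{equation}
Similarly, if $y$ and $Ly$ are $O(e^{\gamma t})$ at $-\infty$, $\gamma>0$, then so are $y'$ and $y''$. For a solution bounded on $\R$,
\begin{equation}\label{vp}
v'(t)=\frac1\e\int_t^{\infty}e^{(t-s)/\e}g(s)\,ds .
\end{equation}

Let $c\ge c_*(\tau)$, and let $\lambda\le\Lambda$ be the positive zeros of $\chi_0$, which is convex on $[0,\infty)$. From $z(1-\e z)=\beta(z)>1$ at these zeros and from $\chi_0'(\Lambda)\ge0$, we get
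$$\lambda>1,\qquad \e\le1/4,\qquad 1/2\le\e\Lambda<1 .$$
Define $k=1-\e\Lambda$ and
$$n(s)=\sum_{j:\,j\tau>s}b^je^{-\Lambda(j\tau-s)},\qquad (Py)(t)=\e y'(t)-ky(t)-\int_0^\infty n(s)y(t-s)\,ds .$$
Since $k\Lambda=\beta(\Lambda)=1+n(0)$, differentiation gives
$$L=(\partial-\Lambda)P .$$
The symbol of $P$ is $P(z)=\e z-k-\hat n(z)=\chi_0(z)/(z-\Lambda)$, where $\hat n$ is the Laplace transform of $n$. It increases on $[0,\infty)$ and vanishes at $\lambda$. Because $n\ge0$,
\begin{equation}\label{contact}
y>0\ \mbox{on}\ (-\infty,t_1),\quad y(t_1)=0\qquad\Longrightarrow\qquad (Py)(t_1)\le0 .
\end{equation}
If $\phi\ge0$ solves (\ref{E}), then $e^{-\Lambda t}P\phi$ is nondecreasing. Therefore
\begin{equation}\label{H}
P\phi\le0\quad\mbox{on }(-\infty,T)
\end{equation}
in two cases: when $T=\infty$ and $\phi$ is a wave, and when $T<\infty$, $\phi\ge0$ on $(-\infty,T]$ and $\phi'(T)=0$.

\subsection{Behavior of waves at $-\infty$}

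\begin{lemma}\label{asym}
If $\phi$ is a wave, then $c\ge c_*(\tau)$. After a translation,
$$\phi(t)=\big((-t)^j+jd\big)e^{\lambda t}+O(e^{\gamma t}),\qquad t\to-\infty,$$
for some $d\in\R$ and $\gamma>\lambda$. Here $j=0$ if $\lambda<\Lambda$, and $j=1$ if $\lambda=\Lambda$.
\end{lemma}

\begin{proof}
Take $T$ with $\phi\le1/2$ on $(-\infty,T]$. There $Bg\ge\phi/2$, so $\phi'e^{-t/\e}$ is nonincreasing. If $\phi'$ were negative at points tending to $-\infty$, it would be negative on all of $(-\infty,T]$, which is impossible. Decreasing $T$, we may assume that $\phi'\ge0$ there. Integration of (\ref{E}) gives
$$\tfrac12\Psi(t)\le\phi(t)-\e\phi'(t)\le\phi(t),\qquad \Psi(t):=\int_{-\infty}^t\phi .$$
Thus $\Psi=O(e^{t/2})$, and $\phi(t)\le\Psi(t+1)=O(e^{t/2})$. Also, $\phi e^{-t/\e}$ is nonincreasing. By the method of steps, $\phi\not\equiv0$ on $(-\infty,T]$. Hence $\phi$ exceeds a positive multiple of $e^{t/\e}$ near $-\infty$.

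We now use the standard Laplace transform argument, cf. \cite{CC}. The transform $\hat\phi(z)=\int_\R e^{-zt}\phi\,dt$ converges in a maximal strip $0<\Re z<\sigma$, with $1/2\le\sigma\le1/\e$. In this strip
$$\chi_0\hat\phi=\beta\,\widehat{\phi S\phi}.$$
The right side is analytic for $0<\Re z<\sigma+1/2$ and positive for real $z$. By Landau's theorem, the abscissa of convergence of the transform of a nonnegative function is a singular point. Hence $\chi_0(\sigma)=0$, while $\chi_0>0$ on $(0,\sigma)$. This means that $c\ge c_*(\tau)$ and $\sigma=\lambda$.

By monotonicity near $-\infty$, $\phi=O(e^{\gamma t})$ for every $\gamma<\lambda$. Lemma \ref{lin}(ii) now shows that $\phi$ equals $-{\rm Res}_{z=\lambda}\,[e^{zt}\beta\,\widehat{\phi S\phi}/\chi_0]$ up to $O(e^{\gamma t})$, for some $\gamma>\lambda$. The leading coefficient of this expression is nonzero, and so it is positive. A translation makes it equal to $1$. \hfill$\square$
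\end{proof}

\subsection{Ordering of solutions and uniqueness}

\begin{lemma}\label{comp}
Let $c\ge c_*(\tau)$, and let $\phi,\psi=O(e^{t/2})$ solve (\ref{PE}) on $(-\infty,T]$. Suppose that $y:=\psi-\phi=ae^{\Lambda t}+O(e^{\gamma t})$ at $-\infty$, with $\gamma>\Lambda$. If $a=0$, then $y\equiv0$. If $a>0$ and $\phi\ge0$, then
$$y\ge ae^{\Lambda t},\qquad (1-bS)y'>0\qquad\mbox{on }(-\infty,T].$$
\end{lemma}

\begin{proof}
Let $a=0$. By Lemma \ref{lin}(i), $y=L_\gamma^{-1}B(\psi Sy+yS\phi)$. For $T_0$ sufficiently negative, the right side is a linear contraction of $y$ in the weighted space $\mathcal C_\gamma(T_0)$ of that lemma. So $y=0$ on $(-\infty,T_0]$, and then everywhere by the method of steps.

Let $a>0$. The function $x=(1-bS)y$ satisfies $Lx=\psi Sy+yS\phi$. With $a_0=a/\beta(\Lambda)$, we have $e^{-\Lambda t}x\to a_0$ and $e^{-\Lambda t}Px\to a_0P(\Lambda)\ge0$ as $t\to-\infty$. Fix $a_1\in(0,a_0)$, and suppose that $x-a_1e^{\Lambda t}$ has a first zero $t_1\le T$. On $(-\infty,t_1]$ we have $y=Bx>0$, hence $\psi>0$ and $Lx>0$. Therefore
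$$e^{-\Lambda t}Px>a_0P(\Lambda)\ge a_1P(\Lambda),\qquad t\le t_1 .$$
This says that $P(x-a_1e^{\Lambda t})>0$, contrary to (\ref{contact}). Hence $x\ge a_0e^{\Lambda t}$ and $Px>0$ on $(-\infty,T]$. The first inequality gives $y=Bx\ge ae^{\Lambda t}$, and the second gives $x'>0$. \hfill$\square$
\end{proof}

Now let $\phi,\psi$ be two waves normalized as in Lemma \ref{asym}, and let $y=\psi-\phi$. If $\lambda=\Lambda$, then $y$ already has the form required in Lemma \ref{comp}. If $\lambda<\Lambda$, then $y=O(e^{\gamma t})$ for some $\gamma>\lambda$. Any such bound implies $Ly=O(e^{(\gamma+1/2)t})$, so finitely many applications of Lemma \ref{lin}(ii) give the required form. Interchanging $\phi$ and $\psi$ if necessary, we have $a\ge0$. As $y$ is bounded, Lemma \ref{comp} forces $a=0$ and $y\equiv0$. \hfill$\square$

\section{Proof of Theorem \ref{T2}}

\subsection{Shooting}

\begin{lemma}\label{shoot}
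Let $c\ge c_*(\tau)$, $M>1$ and $M^2<K\le\infty$. There are $T\le\infty$ and a solution $\phi$ of (\ref{PE}), with $\phi=O(e^{t/2})$ at $-\infty$, such that
$$0<\phi<M,\quad |v'|<K\quad\mbox{on }(-\infty,T),\qquad \sup_{t<T}\phi\ge1 .$$
If $T<\infty$, then $\phi(T)\in\{0,M\}$; if also $K=\infty$, then $\phi'(T)=0$. Furthermore, every wave satisfies $\sup\phi\ge1$.
\end{lemma}

\begin{proof}
Let $e_0=(-t)^je^{\lambda t}$, with $j$ as in Lemma \ref{asym}, and let $\gamma\in(\lambda,2\lambda)\setminus\{\Lambda\}$. For $T_0$ sufficiently negative, the map $r\mapsto L_\gamma^{-1}B[(e_0+r)S(e_0+r)]$ is a contraction of the unit ball of $\mathcal C_\gamma(T_0)$. Its fixed point gives a solution $\phi_0=e_0+r$. In the same way, for $a\in\R$ we solve
$$y=ae^{\Lambda t}+L^{-1}_{\Lambda+1/2}B\big[\phi_0Sy+yS\phi_0+ySy\big]$$
and obtain a solution $\phi_a=\phi_0+y$. The half-line can be chosen locally uniformly in $a$, and so that $0<\phi_a<1$ and $|v_a'|<1$ on it. By Lemma \ref{comp}, $\phi_a$ does not depend on this choice. On each step of length $\tau$, (\ref{PE}) is a linear ordinary differential equation. So $\phi_a$ extends to $\R$ and depends continuously on $a$ in $C^2_{loc}$.

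Let $T_a\le\infty$ be the first time when $\phi_a\in\{0,M\}$ or $|v_a'|=K$. Call $a$ \emph{low} if $\phi_a=0$ or $v_a'=-K$ at $T_a$. Call it \emph{high} if $\phi_a=M$ or $v_a'=K$ there.

Both kinds occur. Take $t_0$ with $0<\phi_0<1$ and $|v_0'|<1$ on $(-\infty,t_0]$. For $a>0$, Lemma \ref{comp} gives $\phi_a>ae^{\Lambda t}$ and $v_a'>-1$ for $t\le t_0$, so large $a$ are high. For $a<0$, it gives $\phi_a<1-|a|e^{\Lambda t}$ and $v_a'<1$ for $t\le\min\{t_0,T_a\}$, so very negative $a$ are low.

The levels $v'=\pm K$ are crossed transversally, since $\e v''=v'-g$ and $|g|\le M^2$. We claim that for some $a$ one of the following holds:
\begin{itemize}
\item $T_a=\infty$;
\item $\phi_a(T_a)\in\{0,M\}$ and $\phi_a'(T_a)=0$;
\item $(\phi_a,v_a')(T_a)$ equals $(0,K)$ or $(M,-K)$.
\end{itemize}
Indeed, otherwise the low and high values would split $\R$ into two disjoint nonempty open sets. We take $\phi=\phi_a$ and $T=T_a$ for such an $a$.

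Suppose that $\sup_{t<T}\phi<1$, so that $g\ge0$. If $T=\infty$, then (\ref{vp}) shows that $\phi=Bv$ increases to a limit in $(0,1)$, which is impossible. This argument applies to every wave. If $T<\infty$, then $\phi(T)=0$, and either $\phi'(T)=0$ or $v'(T)>0$. Both $\phi'e^{-t/\e}$ and $v'e^{-t/\e}$ are nonincreasing. In either case $\phi'=Bv'\ge0$ on $(-\infty,T)$, which contradicts $\phi(T)=0$. \hfill$\square$
\end{proof}

\subsection{An energy inequality}\label{EI}

Put $f(x)=x(1-x)$ and $F(x)=x^2/2-x^3/3$, so that $F(0)=F(3/2)=0$. Take $\phi$ and $T$ from Lemma \ref{shoot} with $M=3/2$ and $K=\infty$, and let $p=\phi'$. A finite $s\le T$ is a \emph{rest point} if $p(s)=0$. We also call $s=\infty$ a rest point if $T=\infty$, $p\in H^1(\R)$ and $\phi(+\infty)$ exists.

\begin{lemma}\label{rest}
Suppose that, for some $\kappa>0$, $F(\phi(s))\ge\kappa\int_{-\infty}^sp^2$ at every rest point $s$. Then $T=\infty$ and $\phi$ is a wavefront.
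\end{lemma}

\begin{proof}
A finite $T$ would be a rest point with $F(\phi(T))=0$. So $T=\infty$. Either there are arbitrarily large finite rest points, or $\phi$ is eventually monotone. In both cases $p\in L^2(\R)$.

It follows that $g'\in L^2\cap L^\infty$. By (\ref{vp}), $p'$ is square integrable and Lipschitz. Hence $p$, $p'$, $g$ and $f(\phi)$ tend to zero at $+\infty$, and $\phi(+\infty)\in\{0,1\}$. The hypothesis at $s=\infty$ excludes the value $0$. \hfill$\square$
\end{proof}

Fix a rest point $s$. Let $q\in H^1(\R)$ equal $p$ for $t<s$ and $0$ for $t\ge s$. We write $\|\cdot\|$ for the norm of $L^2(-\infty,s)$ and $\|\cdot\|_\R$ for that of $L^2(\R)$. Introduce the averages
$$Jy(t)=\int_0^1y(t-r\tau)\,dr,\qquad J_2y(t)=\int_0^1(1-r)y(t-r\tau)\,dr .$$
They satisfy $1-J=\tau\partial J_2$. For $\sigma\ge0$ and $\varkappa\in[0,1]$, put $\mathcal M=\sigma-\varkappa\tau J_2$.

On $(-\infty,s)$ we have $g=(1-\e\partial)(1-bS)q$. The operators $S$ and $J$ involve only past values, and $\int_{-\infty}^s pg'=-\int_{-\infty}^s p'g$. Hence Plancherel's theorem, with the unitary Fourier transform $\tilde q$ of $q$, gives
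$$\int_{-\infty}^sp\,(g+\mathcal Mg')\,dt=\int_\R\Sigma\,|\tilde q(\omega)|^2d\omega ,$$
where, with $\theta=\omega\tau$,
$$\Sigma=\Re\Big[\Big(1-\varkappa+i\sigma\omega+\varkappa\frac{1-e^{-i\theta}}{i\theta}\Big)(1-i\e\omega)(1-be^{-i\theta})\Big].$$
On the other hand, $g=f(\phi)+\tau\phi Jp$. Also $g'=(1-S\phi)p-\phi Sp$, so $\|g'\|\le\frac52\|p\|$. Consequently,
\begin{equation}\label{Pop}
F(\phi(s))\ge\int_\R\Sigma\,|\tilde q|^2d\omega-\Big(\frac32\tau+\frac52\|\mathcal M\|\Big)\|p\|^2 .
\end{equation}
We use three choices of $\mathcal M$.

\medskip
\noindent\underline{Choice I}: $\sigma=\e$, $\varkappa=0$. Then $\Sigma=(1+\e^2\omega^2)(1-b\cos\theta)$, so
\begin{equation}\label{I}
F(\phi(s))\ge\Big(\delta-\frac32\tau-\frac52\e\Big)\|p\|^2+\delta\e^2\|p'\|^2 .
\end{equation}

\noindent\underline{Choice II}, for $C:=\e/\tau\ge1/2$: $\sigma=\tau/2$, $\varkappa=1-1/(2C)$. Multiplying out, we find $\Sigma=\delta\Sigma_1+b(1-\cos\theta)\Sigma_2$, where
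\begin{align*}
\Sigma_1&=1-\varkappa+\varkappa\frac{\sin\theta}\theta+\frac{\theta^2}4+\Big(C-\frac12\Big)\Big(\frac{\theta^2}2-1+\cos\theta\Big),\\
\Sigma_2&=1-\varkappa+2\varkappa\frac{\sin\theta}\theta+\frac{\theta^2}4+\Big(C-\frac12\Big)\Big(\frac{\theta^2}2+2\cos\theta\Big).
\end{align*}
Since $\sin\theta/\theta\ge1-\theta^2/6$, we have $\Sigma_1\ge1$. Since $\theta^2/4+2\varkappa\sin\theta/\theta\ge0$ and $\theta^2/2+2\cos\theta\ge1$, we have $\Sigma_2\ge C-1/2$.

The symbol of $J_2$ is $\theta^{-2}[1-\cos\theta-i(\theta-\sin\theta)]$. Its real part lies in $[0,1/2]$. The modulus of its imaginary part is at most $1/\pi$, its value at $\theta=\pi$. Hence $\|\mathcal M\|\le\tau(1/4+\pi^{-2})^{1/2}<0.593\,\tau$, and
\begin{equation}\label{II}
F(\phi(s))\ge(\delta-2.99\,\tau)\|p\|^2+\frac b2\Big(C-\frac12\Big)\|(1-S)q\|_\R^2 .
\end{equation}

\noindent\underline{Choice III}, for $b\le1/2$ and $\e\ge0.19\,\tau$: $\sigma=0.19\,\tau$, $\varkappa=0$. Now
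$$\Sigma=(1+\sigma\e\omega^2)(1-b\cos\theta)+(\e-\sigma)b\,\omega\sin\theta .$$
The last term can be negative only if $|\theta|>\pi$. There $\sigma|\omega|>1/\sqrt3$, while $1-b\cos\theta\ge\sqrt3\,b|\sin\theta|$. So $\Sigma\ge\delta$, and (\ref{Pop}) gives $F(\phi(s))\ge(\delta-1.975\,\tau)\|p\|^2$.

\medskip
If $\tau\le\delta/3$, we use Choice I for $\e\le\tau/2$ and Choice II otherwise. If $b\le1/2$ and $\tau\le\delta/2$, we use Choice I for $\e\le0.19\,\tau$ and Choice III otherwise. In each case Lemma \ref{rest} applies. Necessity of $c\ge c_*(\tau)$ is part of Theorem \ref{T1}. \hfill$\square$

\section{Proof of Theorem \ref{T3}}

In this section we write (\ref{E}) as
\begin{equation}\label{h}
\e\phi''-\phi'+(1-S\phi)\phi=h,\qquad h:=-\sum_{j\ge1}b^j\,S^j\phi\,(1-S^{j+1}\phi).
\end{equation}

\subsection{A sufficient condition for existence}

\begin{lemma}\label{suff}
Let $c\ge c_*(\tau)$, $M=3e^{k\tau/\e}$, $\alpha=\min\{M,c\sqrt M\}$ and $h_0=bM^2/\delta$. If $10h_0e^{\alpha\tau}\le1$, then a semi-wavefront exists.
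\end{lemma}

\begin{proof}
Take $\phi$ and $T$ from Lemma \ref{shoot} with this $M$ and $K=\infty$. Then $|h|\le h_0\le1/10$ on $(-\infty,T)$. We have $k/\e>1$ and $\hat n(0)\le b/(\delta\Lambda)\le2\e b/\delta$. So (\ref{H}) implies
$$\phi'\le(k/\e)\phi+h_0 .$$
Suppose that $T<\infty$ and $\phi(T)=M$. Then $\phi'(T)=0\ge\phi''(T)$, and (\ref{h}) gives $\phi(T-\tau)\le2$. Hence $M\le(2+h_0)e^{k\tau/\e}<M$, which is absurd. So either $T=\infty$ or $\phi(T)=\phi'(T)=0$. In particular, every linear combination $y$ of $\phi$ and $\phi'$ satisfies
\begin{equation}\label{alt}
T=\infty\ \mbox{ and $y$ is bounded},\qquad\mbox{or}\qquad y(T)=0 .
\end{equation}

Take $y=\phi'+\alpha\phi$. Since $\alpha+\e\alpha^2\ge M$, we have $\e y'\le(1+\e\alpha)y+h_0$. If $y<-h_0$ at some point, then $y$ decreases exponentially afterwards, contrary to (\ref{alt}). Thus $y\ge-h_0$, and $(\phi+h_0)e^{\alpha t}$ is nondecreasing.

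Suppose that $\phi$, after reaching $1/2$, first comes down to the level $4h_0$ at $t_1<T$. Then $\phi'(t_1)\le0$, and $\phi\le5h_0e^{\alpha\tau}\le1/2$ on $[t_1-\tau,t_1]$. Let $0<z_1<z_2$ be the roots of $\e z^2-z+1/2$, and now take $y=\phi'-z_1\phi$. As long as $\phi\le1/2$ after $t_1$, we have
$$\e y'\le\e z_2y+h_0,\qquad y(t_1)\le-4z_1h_0 .$$
Since $\e z_1z_2=1/2$, it follows that $y\le-4z_1h_0$ and $\e y'\le-h_0$. The first inequality keeps $\phi\le4h_0$, so both persist up to $T$. This contradicts (\ref{alt}). Hence $\phi>4h_0$ once it has reached $1/2$, and $T=\infty$. \hfill$\square$
\end{proof}

\subsection{A necessary condition for existence}

Put $\Omega=\min\{e^{\nu\tau},ce^{\nu\tau/2}\}$.

\begin{lemma}\label{nec}
For each $\zeta>0$ there is $\tau_0$, independent of $b$ and $c$, such that the existence of a wave with $\tau\ge\tau_0$ implies $\ln(1/b)\ge e^{-\zeta\tau}\Omega-15\tau$.
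\end{lemma}

\begin{proof}
We shall twice use the following fact. If $z_1\le z_2$, $\phi\ge0$ and $(\partial-z_1)(\partial-z_2)\phi\le0$ for $t\le t_*$, then
\begin{equation}\label{conc}
\phi(t)e^{-z_1t}/(t_*-t)\quad\mbox{is nondecreasing for } t<t_* .
\end{equation}
Indeed, $x=\phi e^{-z_1t}$ satisfies $x''\le(z_2-z_1)x'$. If $x'(t)<0$, then $x'\le x'(t)$ on $[t,t_*]$. Since $x(t_*)\ge0$, we get $x(t)+(t_*-t)x'(t)\ge0$. This inequality is trivial if $x'(t)\ge0$, and it is equivalent to (\ref{conc}).

Fix $\xi\in(0,1/4]$ so small that the smaller root $\nu_1\ge3/4$ of $\e z^2-z+1-\xi$ exceeds $\nu-\zeta/2$ for all $\e\le1/4$. Define $R$ by $\xi e^{3R/4}=4$, and let $\tau\ge2R+4$. Translate the wave so that it first reaches $\xi$ at $t=0$. Then $h\le0$ for $t\le2\tau$.

\emph{Step 1: initial growth.} For $t\le\tau$ we have $\e\phi''-\phi'+(1-\xi)\phi\le0$. By (\ref{conc}),
\begin{equation}\label{grow}
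\phi(t)\le\xi e^{t/2}\quad(t\le0),\qquad \phi(t)\ge\xi e^{\nu_1t}(1-t/\tau)\quad(0\le t<\tau).
\end{equation}
In particular, $\phi\ge2$ on $[R,R+1]$.

Let $y=\max\{e^{t/2},e^{6t}\}$. For $t>0$,
$$Py\ge\big(6\e-k-\hat n(1/2)\big)y=\big(11\e/2+P(1/2)\big)y>0 ,$$
because $\chi_0(1/2)\le2$ and $\Lambda-1/2\ge3/(8\e)$. Applying (\ref{contact}) to $y-\phi$ and using (\ref{H}), we get $\phi<e^{6t}$ for $t\ge0$. So $\phi\le M_0:=e^{6(R+2)}$ for $t\le R+2$.

\emph{Step 2: overshoot.} For $t\le t_*:=\tau+R+2$ we have $\e\phi''-\phi'-M_0\phi\le0$. The negative root of $\e z^2-z-M_0$ exceeds $-M_0$. By (\ref{conc}), and (\ref{grow}) at $t=\tau-1$,
$$\phi\ge m:=\kappa\,e^{\nu_1\tau}/\tau\qquad\mbox{on }[\tau+R,\tau+R+1],$$
where $\kappa>0$ depends only on $\xi$. Take $\tau$ so large that $m\ge2M_0+2$.

\emph{Step 3: collapse.} On $I=[2\tau+R,2\tau+R+1]$ we have $S\phi\ge m$ and $2\le S^2\phi\le M_0$. Also $\sum_{j\ge3}S^j\phi\le1$ there, by (\ref{grow}). Hence $h\ge b(m-M_0-1)\ge bm/2$. So $x=\phi+b$ satisfies
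$$\e x''-x'\ge\frac m2\,x\qquad\mbox{on }I .$$
At the ends of $I$, $x\le e^{15\tau}/2$. Let $-\alpha$ be the negative root of $\e z^2-z-m/2$; the positive root exceeds $\alpha$. By the maximum principle, $b\le x\le e^{15\tau-\alpha/2}$ at the midpoint of $I$. Finally, $\alpha\ge\min\{m/4,c\sqrt m/2\}\ge2e^{-\zeta\tau}\Omega$ for large $\tau$. \hfill$\square$
\end{proof}

\subsection{Comparison of the two conditions}

Since $\Omega\ge e^{\tau/2}$, Lemma \ref{nec} with small $\zeta$ gives $\ln(1/b)>e^{\tau/(2+\eta)}$ whenever a wave exists and $\tau$ is large. This proves {\bf(A)}.

For {\bf(B)}, let $b\to0$. The function $\ln\Omega$ increases in $\tau$ with slope at least $\nu/2$. It equals $\ell$ at $\tau=\Theta_0$, and $\ell\le\nu\Theta_0\le2\ell$.

If $\tau\ge(1+\eta)\Theta_0$, then $\tau$ is large and $\ln\Omega\ge\ell+\eta\tau/4$. The inequality of Lemma \ref{nec} with $\zeta=\eta/8$ then fails, so there is no wave.

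If $\tau\le(1-\eta)\Theta_0$, then $\tau\le2\ell$ and $\ln\Omega\le(1-\eta/2)\ell$. From $k(1-k)=\e\beta(\Lambda)$ and $k\le1/2$ we get $k/\e=\beta(\Lambda)\,\nu(\e\beta(\Lambda))$. Since $1\le\beta(\Lambda)\le1/\delta$, this equals $\nu(\e)+o(1)$, uniformly in $c$ and $\tau$. In the notation of Lemma \ref{suff}, we thus have $\ln M=O(\ell)$ and $\ln\alpha\le(1-\eta/2+o(1))\ell$. Therefore
$$\ln(10h_0e^{\alpha\tau})=-e^{\ell}+O(\ell)+\alpha\tau<0 ,$$
and Lemma \ref{suff} applies. \hfill$\square$

\section{Proof of Theorem \ref{T4}}

Suppose that the theorem fails along a sequence of parameters with $b\to1$. Then $\tau\to0$. Put
$$A=\frac\delta\tau\ge\frac16,\qquad C=\frac\e\tau,\qquad \Gamma=A-\frac12+\frac57C=\frac12\Big(\frac{\Theta_1}\tau-1\Big).$$
By Theorem \ref{T2}, we may assume $A\le3$. Passing to a subsequence, we have two cases. Either $C\to\infty$, and we must find a wavefront. Or $C$ is bounded, and $\Gamma$ has a fixed sign and is bounded away from zero. The symbols $\lesssim$, $O$ and $o$ refer to this sequence and are uniform in time.

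\subsection{Existence when $C\to\infty$}

We keep the notation of Subsection \ref{EI}. By Lemma \ref{rest}, it suffices to exclude rest points with $F(\phi(s))<\tau\|p\|^2$. At such points, (\ref{I}) and (\ref{II}) give
\begin{equation}\label{small}
\tau\|p'\|=o(\|p\|),\qquad \|(1-S)q\|_\R=o(Y),\qquad\mbox{where } Y:=\sqrt\tau\,\|p\| .
\end{equation}
Hence $\|v'\|\lesssim Y$. The equation $\chi_0(\Lambda)=0$ yields $1\le\Lambda(\delta+\Lambda\tau)\le\delta/\e+\tau/\e^2$. So $\e\lesssim\sqrt\tau$ and $\e\|g'\|\lesssim Y$. By (\ref{PE}),
$$\|g\|^2=\int_{-\infty}^s(g+\e g')v'\,dt-\e g(s)v'(s).$$
Here $\e g(s)^2\le2\e\|g\|\|g'\|$ and $\e v'(s)^2\le2\|v'\|\|v'-g\|$. Therefore $\|g\|^2\lesssim Y(Y+\|g\|)$. It follows that $\|g\|\lesssim Y$ and $\|f(\phi)\|\lesssim Y$. Also $\tau f(\phi(s))^2\lesssim\tau\|f(\phi)\|\|p\|\lesssim Y^2$.

Let $w=Jq$ and $X(t)=\int_{-\infty}^tw\in[0,3/2]$. The function $w$ vanishes outside $I=(-\infty,s+\tau)$, and the last estimates give $\|f(X)\|_{L^2(I)}\lesssim Y$. Since $(ff')'=1-6f$, integration by parts gives
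$$\int_Iw^2=\int_If(X)\big(6w^2-f'(X)w'\big),\qquad \int_Iw^4=-3\int_IXw^2w' .$$
The second identity shows that $\|w^2\|_\R\lesssim\|w'\|_\R$. As $w'=(1-S)q/\tau$, the first identity and (\ref{small}) then give $\|w\|_\R^2\lesssim Y\|w'\|_\R=o(\|p\|^2)$. But $\|w-q\|_\R\le\tau\|p'\|=o(\|p\|)$, a contradiction.

\subsection{The energy balance when $C$ is bounded}\label{bal}

Consider solutions $\phi$ which decay exponentially at $-\infty$ and satisfy
\begin{equation}\label{box}
0\le\phi\le2,\quad |v'|\lesssim1\quad\mbox{on }(-\infty,T),\qquad\sup_{t<T}\phi\ge1 .
\end{equation}
We denote $v'$ by $U$, and then take $\mu=\sqrt\tau$ as the new unit of time. Thus $S$ becomes the shift by $\mu$, and $J$ the average over $[t-\mu,t]$. With derivatives taken in the new time, put
$$p=\phi',\qquad X=J\phi,\qquad w=X'=(\phi-S\phi)/\mu,\qquad r=w'-f(X).$$
Equation (\ref{PE}) becomes
\begin{equation}\label{sc}
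U-C\mu U'=g,\qquad U=(1-bS)p/\mu=A\mu p+bw',\qquad\delta=A\mu^2 .
\end{equation}
For finite $t\le T$, norms and integrals are now taken over $(-\infty,t)$, and $N=N(t)=1+\|w\|^2$. Let $\Delta(t)$ be the oscillation of $\phi$ on $[t-\mu,t]$. The next lemma shows that $X$ almost solves $X''=f(X)$.

\begin{lemma}\label{est}
We have $|w|+|w'|\lesssim1$, and
$$\|p\|^2\lesssim N/\mu,\qquad \|r\|^2\lesssim\mu N,\qquad\|f(X)\|^2+\|w'\|^2+\|U\|^2\lesssim N,\qquad\Delta^2\lesssim\mu^{4/3}N .$$
\end{lemma}

\begin{proof}
From $p=\mu BU$ we get $|p|\lesssim1/\mu$. Hence $X''=w'$ is bounded. Since $X$ is bounded, so is $w$. We shall twice use the identity
\begin{equation}\label{id}
\|y-C\mu y'\|^2=\|y\|^2+C^2\mu^2\|y'\|^2-C\mu\,y(t)^2 .
\end{equation}

For $y=U-g$ we have $y-C\mu y'=C\mu g'$. So $\|U-g\|^2\lesssim\mu^2\|p\|^2+\mu$. Next,
$$br=(U-g)-A\mu p+\big(g-f(X)\big)+\delta f(X),\qquad\|g-f(X)\|\lesssim\mu\|p\| .$$
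Integrating $f(X)^2=f(X)(w'-r)$ by parts gives $\|f(X)\|^2\lesssim N+\|r\|^2$. Together, these estimates yield
\begin{equation}\label{pre}
\|r\|^2\lesssim\mu^2\|p\|^2+\mu N,\qquad\|f(X)\|^2+\|w'\|^2+\|U\|^2\lesssim N+\mu^2\|p\|^2 .
\end{equation}

The function $G=p-C\mu p'$ satisfies $(1-bS)G=\mu g$, so $A\mu\|G\|^2\le\int gG$. Moreover,
$$\int gG=F(\phi(t))+\mu\int\phi wp-C\mu\,g(t)p(t)+C\mu\int g'p,$$
and $g'p=(1-\phi-S\phi)p^2+\mu\phi w'p\le p^2+\mu\phi w'p$. By (\ref{id}) and (\ref{pre}),
$$A\big(\|p\|^2+C^2\mu^2\|p'\|^2\big)\le C\|p\|^2+O\big(\sqrt N\|p\|+\mu^2\|p\|^2+1/\mu\big).$$
Wirtinger's inequality on intervals of length $\mu$ reads $J(p^2)\le w^2+(\mu/\pi)^2J(p'^2)$. After integration it gives
$$\mu^2\|p'\|^2\ge\pi^2(\|p\|^2-\|w\|^2)-O(1/\mu).$$
Since $A(1+\pi^2C^2)-C\ge\frac16-\frac1{2\pi}>0$, we conclude that $\|p\|^2\lesssim N+1/\mu$. With (\ref{pre}), this proves the integral bounds.

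Finally, $|p-Sp|=\mu|w'|\lesssim\mu$. Comparing $[t-\mu,t]$ with the $m$ preceding intervals of length $\mu$ and averaging, we obtain
$$\Delta(t)^2\le\mu\int_{t-\mu}^tp^2\lesssim\mu\big(\|p\|^2/m+\mu^3m^2\big).$$
It remains to take $m=\lceil\mu^{-4/3}\rceil$. \hfill$\square$
\end{proof}

\begin{lemma}\label{Mel}
Far enough along the sequence, $X$ reaches $1/2$ at a first time $t_1<T$, and $w(t_1)=\sqrt{2F(1/2)}+o(1)$. For $t_1\le t\le T$ we have $N\lesssim1/\mu$, $\Delta=o(1)$, and
\begin{equation}\label{key}
({\rm sign}\,\Gamma)\Big(F(X)-\frac b2w^2+O(\mu|w|)\Big)\gtrsim\mu N .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: two identities.} We have
$$x(1-y)(x-y)=F(x)-F(y)+\tfrac12(x-y)^2+\tfrac13(x-y)^3 .$$
By this and (\ref{sc}), the function $V=JF(\phi)-bw^2/2+C\mu Uw$ satisfies
$$V'=\mu\big(Apw+CUw'-w^2/2-\mu w^3/3\big).$$
Lemma \ref{est} gives $\int Uw'=\|f(X)\|^2+o(N)$. Since $|\phi-X|\le\Delta$ and $\|\phi-X\|\le\mu\|p\|$, it also gives
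$$\int(p-w)w=(\phi-X)(t)\,w(t)-\int(\phi-X)w'=o(N).$$
Hence $V/\mu=(A-\frac12)\|w\|^2+C\|f(X)\|^2+o(N)$.

Put $W=F(X)-w^2/2$ and $Q=w[(1+4X)f(X)-6w^2]$. Using $w'=f(X)+r$, one checks directly that
$$7f(X)^2-5w^2=Q'+12(1-X)^2W+r\big[18w^2-(1+4X)f(X)\big].$$
So $H:=V/\mu-CQ/7$ satisfies
\begin{equation}\label{HW}
H=\Gamma\|w\|^2+\frac{12C}7\int(1-X)^2W+o(N).
\end{equation}
Furthermore, $|JF(\phi)-F(X)|\lesssim\Delta^2$ by Taylor's formula, and $\int\Delta^2\le\mu^2\|p\|^2$. By Lemma \ref{est},
\begin{equation}\label{close}
\int|\mu H-W|\lesssim\mu N,\qquad \mu H=F(X)-\frac b2w^2+O(\mu|w|)+o(\mu N).
\end{equation}

\emph{Step 2: the leading edge.} Suppose that $X\le\xi\le1/2$ on $(-\infty,t]$. Multiplying $w'=f(X)+r$ by $X$ and integrating, we get
$$\|w\|^2+\tfrac12\|X\|^2\le O(\xi)+\|X\|\|r\| .$$
Hence $N\lesssim1$ and $\|w\|^2+\|X\|^2\lesssim\xi+\mu$. In particular $\phi\le X+\Delta\le1/2+o(1)$ there. As $\sup\phi\ge1$, the time $t_1<T$ exists.

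On $(-\infty,t_1]$ we have $W=-\int wr=o(1)$, that is, $w^2=2F(X)+o(1)$. So for fixed $\xi$, once $X$ reaches $\xi$ it increases to $1/2$ in bounded time. This gives the value of $w(t_1)$, and shows that $\int_{-\infty}^{t_1}w^2\gtrsim1$. It also gives $\int_{-\infty}^{t_1}|W|\le O(\xi)+o(1)$. Since $\xi$ is arbitrary, the last integral is $o(1)$.

\emph{Step 3: the sign of $H$.} For $t\ge t_1$ we have $N\lesssim\|w\|^2$. Thus (\ref{HW}) and (\ref{close}) give
$$H(t)=(\Gamma+o(1))\|w\|^2+\frac{12C\mu}7\int_{t_1}^t(1-X)^2H .$$
In particular $H(t_1)/\Gamma>0$. As long as $H/\Gamma$ stays positive, the formula yields $H/\Gamma\ge\|w\|^2/2$. So this inequality holds up to $T$, and (\ref{close}) turns it into (\ref{key}). The left side of (\ref{key}) is bounded. Hence $N\lesssim1/\mu$ and $\Delta^2\lesssim\mu^{1/3}$. \hfill$\square$
\end{proof}

\subsection{Existence when $\Gamma>0$}

The solution from Lemma \ref{shoot} with $M=2$ and $K=5$ satisfies (\ref{box}). Since $-bw^2/2+O(\mu|w|)\le O(\mu^2)$, inequality (\ref{key}) gives $F(X)\gtrsim\mu N$ for $t\ge t_1$. Thus $X<3/2$ and $X^2\gtrsim\mu N$, whereas $\Delta^2=o(\mu N)$. It follows that
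$$X/2\le\phi\le3/2+o(1),\qquad t_1\le t\le T .$$
So $\phi(T)\in\{0,2\}$ is impossible, and $T=\infty$. As $N$ is bounded in $t$, we have $p\in L^2(\R)$. As in the proof of Lemma \ref{rest}, $\phi(+\infty)\in\{0,1\}$. The lower bound on $X$ excludes $0$, so $\phi$ is a wavefront.

\subsection{Non-existence when $\Gamma<0$}

Suppose that a wave $\phi$ exists. Let $T\le\infty$ be the first time when $\phi=2$. We first verify the bound on $v'$ in (\ref{box}), working in the original time. For $T=\infty$ it follows from (\ref{vp}). Let $T<\infty$, and put $z_0=1/(4\e)$. Since $\beta(z_0)\le(1-e^{-1/(4C)})^{-1}\lesssim1$ and $\e\to0$,
\begin{equation}\label{z0}
\chi_0(z_0)=-\frac3{16\e}+O(1)\le-\frac1{8\e}.
\end{equation}
Hence $P(z_0)\ge1/8$. Also $P(0)=-1/(\delta\Lambda)\ge-2C/A$. So
$$y=2+(1+32C/A)e^{z_0(t-T)}$$
satisfies $Py>0$ for $t\ge T$. By (\ref{contact}) and (\ref{H}), $\phi<y$ on $\R$. Therefore $|g|\lesssim1+e^{(t-T)/(2\e)}$, and (\ref{vp}) gives $|v'|\lesssim1$ for $t\le T$.

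We return to the time scale of Subsection \ref{bal} and apply Lemma \ref{Mel}. For fixed $R$, $N$ is bounded on $[t_1,\min\{T,t_1+R\}]$, so $r\to0$ in $L^2$ there. By continuous dependence, $X$ is $C^1$-close on this interval to a translate of the homoclinic solution $\frac32\cosh^{-2}(t/2)$ of $X''=f(X)$. In particular $\phi\le3/2+o(1)$ there, and $T>t_1+R$. Choose $R$ so that $X<1/2$ and $w<0$ at $t_1+R$.

By (\ref{key}), $w$ can vanish after $t_1$ only where $F(X)<0$, that is, where $X>3/2$. So $X$ keeps decreasing after $t_1+R$. Then $\phi\le X+\Delta<2$, and $T=\infty$. Now $X$ has a limit in $[0,1/2]$, and $w\to0$ because $w'$ is bounded. Letting $t\to\infty$ in (\ref{key}), we get $F(X(+\infty))<0$. This contradiction proves Theorem \ref{T4}. \hfill$\square$

\section*{Appendix}

\subsection*{The linearized equation at $0$}

Let $\mathcal C_\gamma(T)$ be the space of continuous functions on $(-\infty,T]$ with finite norm $\sup|y(t)|e^{-\gamma t}$.

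\begin{lemma}\label{lin}
Let $c\ge c_*(\tau)$. There is $\gamma_0\in(0,\lambda)$ such that $\lambda$ and $\Lambda$ are the only zeros of $\chi_0$ with $\Re z\ge\gamma_0$. Let $\gamma_0\le\gamma<\gamma'$, with $\gamma,\gamma'\notin\{\lambda,\Lambda\}$.

{\rm(i)} $L$ has a right inverse $L_\gamma^{-1}$ on $\mathcal C_\gamma(T)$, bounded independently of $T$. If $\gamma>\Lambda$ and $y,Ly\in\mathcal C_\gamma(T)$, then $y=L_\gamma^{-1}Ly$.

{\rm(ii)} If $y$ and $Ly$ are bounded on $\R$, with $y=O(e^{\gamma t})$ and $Ly=O(e^{\gamma't})$ at $-\infty$, then
$$y(t)=-\sum_{\gamma<\Re z<\gamma'}{\rm Res}\ \frac{e^{zt}\,\widehat{Ly}(z)}{\chi_0(z)}+O(e^{\gamma't}).$$
\end{lemma}

\begin{proof}
If $\Re z\ge\lambda$ and $z\ne\lambda$, then $|\e z-k|>\e\lambda-k=\hat n(\lambda)\ge|\hat n(z)|$, so $P(z)\ne0$. For $\Re z\ge0$ we have $\chi_0(z)=\e z^2-z+O(1)$, so this half-plane contains finitely many zeros. This gives $\gamma_0$.

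Consider the absolutely convergent integral
$$\mathcal K_\gamma(t)=\frac1{2\pi i}\int_{\Re z=\gamma}\frac{e^{zt}}{\chi_0(z)}\,dz .$$
Small shifts of the contour show that $e^{-\gamma t}\mathcal K_\gamma(t)$ decays exponentially at $\pm\infty$. By the Fourier transform, convolution with $\mathcal K_\gamma$ inverts $L$ on functions that are $O(e^{\gamma t})$ on $\R$. To define $L_\gamma^{-1}x$ for $x\in\mathcal C_\gamma(T)$, extend $x$ by $x(T)e^{\gamma(t-T)}$ and convolve. If $\gamma>\Lambda$, moving the contour to the right shows that $\mathcal K_\gamma(t)=0$ for $t<0$. The result is then independent of the extension, which proves (i).

For (ii), write $y=\mathcal K_\gamma*Ly$. The difference $\mathcal K_{\gamma'}-\mathcal K_\gamma$ is the sum of the residues of $e^{zt}/\chi_0(z)$ between the two lines, and $\mathcal K_{\gamma'}*Ly=O(e^{\gamma't})$. \hfill$\square$
\end{proof}

\subsection*{The linearized equation at $1$}

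\begin{lemma}\label{Hopf}
For the parameters (\ref{ex}), $c>c_*(\tau)$ and $\chi_1$ has exactly one zero with $\Re z\ge0$.
\end{lemma}

\begin{proof}
The first claim follows from (\ref{z0}). For the second, keep $\e=\delta$ fixed and let the delay $\tau'$ vary in $[0,15\delta/4]$. The zeros with $\Re z\ge0$ stay bounded, and there is exactly one when $\tau'=0$. As $\chi_1(0)\ne0$, it suffices to exclude zeros $i\omega$ with $\omega>0$. With $\theta=\omega\tau'$, such a zero satisfies $e^{i\theta}-b=-1/[i\omega(1-i\e\omega)]$, that is,
$$1-\cos\theta=\delta+\frac{\e}{1+\e^2\omega^2},\qquad\sin\theta=\frac1{\omega(1+\e^2\omega^2)} .$$
Since $\delta\le|e^{i\theta}-b|\le1/\omega$, we have $\theta\le15/4<2\pi$. The first equation then shows that $\theta\to0$ as $b\to1$. Dividing the equations gives $\tan(\theta/2)\ge\omega(\delta+\e)$. Hence $\tau'\ge(4-o(1))\delta$, a contradiction. \hfill$\square$
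\end{proof}

\begin{thebibliography}{9}

\bibitem{CC} J. Carr, A. Chmaj, Uniqueness of travelling waves for nonlocal monostable equations, Proc. Amer. Math. Soc. 132 (2004).

\bibitem{DN} A. Ducrot, G. Nadin, Asymptotic behaviour of travelling waves for the delayed Fisher-KPP equation, J. Differential Equations 256 (2014) 3115--3140.

\bibitem{GT} A. Gomez, S. Trofimchuk, Monotone traveling wavefronts of the KPP-Fisher delayed equation, J. Differential Equations 250 (2011); arXiv:1001.3499.

\bibitem{HT1} K. Hasik, S. Trofimchuk, Slowly oscillating wavefronts of the KPP-Fisher delayed equation, Discrete Contin. Dyn. Syst. 34 (2014); arXiv:1206.0484.

\bibitem{HT2} K. Hasik, S. Trofimchuk, An extension of the Wright's 3/2-theorem for the KPP-Fisher delayed equation, Proc. Amer. Math. Soc. 143 (2015); arXiv:1302.1132.

\bibitem{HeT} E. Hern\'andez, S. Trofimchuk, Nonstandard quasi-monotonicity: an application to the wave existence in a neutral KPP-Fisher equation, arXiv:1902.00368.

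\bibitem{KO} M.K. Kwong, C. Ou, Existence and nonexistence of monotone traveling waves for the delayed Fisher equation, J. Differential Equations 249 (2010).

\bibitem{LW} Y. Liu, P. Weng, Asymptotic pattern for a partial neutral functional differential equation, J. Differential Equations 258 (2015).

\bibitem{ST} A. Solar, S. Trofimchuk, A simple approach to the wave uniqueness problem, J. Differential Equations 266 (2019); arXiv:1808.04857.

\end{thebibliography}
\end{document}
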